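\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\t{\mathfrak{t}}

\title[The quantum product of $G/B$]{A short proof of Mare's characterization of the quantum cohomology ring of $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mare proved that the small quantum product of $G/B$ is the only graded,
commutative, associative deformation of the cup product which has a flat
Dubrovin connection and satisfies the quadratic Toda relation. We prove this
theorem by a direct induction on the cohomological degree. The first possible
difference between two such products is a symmetric, trace-free matrix of
polynomials in the quantum parameters. Flatness makes its entries harmonic, and
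this forces them to vanish. The proof needs no $\mathcal D$-modules, no higher
integrals of the Toda lattice and no presentation of the quantum cohomology
ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex Lie group, connected and simply connected, with
Borel subgroup $B$ and Weyl group $W$. Write $\t$ for the Lie algebra of a
maximal torus in a compact form of $G$. The simple coroots
$\alpha_1^{\vee},\ldots,\alpha_l^{\vee}$ form a basis of $\t$, and the
fundamental weights $\lambda_1,\ldots,\lambda_l$ form the dual basis. We fix a
$W$-invariant inner product on $\t$ and put
$$g_{ij}=\langle\alpha_i^{\vee},\alpha_j^{\vee}\rangle .$$
The matrix $(g_{ij})$ is positive definite.

The ring $H=H^*(G/B,\bR)$ has a basis of Schubert classes. Those of degree two
will be written $\sigma_1,\ldots,\sigma_l$. By Borel's theorem \cite{Bo}, the
assignment $\lambda_i\mapsto\sigma_i$ identifies $H$ with the quotient of
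$\bR[\lambda_1,\ldots,\lambda_l]$ by the ideal generated by the $W$-invariant
polynomials without constant term. In particular $H$ lies in even degrees,
$H^0=\bR$, and
\begin{equation}\label{span}
H^{2n+2}=\sigma_1H^{2n}+\ldots+\sigma_lH^{2n},\qquad n\ge 0.
\end{equation}
The squared norm $\sum g_{ij}\lambda_i\lambda_j$ is $W$-invariant, so we also
have
\begin{equation}\label{classical}
\sum_{i,j=1}^l g_{ij}\,\sigma_i\sigma_j=0.
\end{equation}

Set $R=\bR[q_1,\ldots,q_l]$, with $\deg q_i=4$. By a {\it product} on
$H\otimes R$ we mean an $R$-bilinear operation. It is {\it graded} if the
degrees of homogeneous factors add, and it is a {\it deformation of the cup
product} if it reduces to the cup product at $q=0$.

A curve in $G/B$ has degree $d=(d_1,\ldots,d_l)$ if $\sigma_i$ takes the value
$d_i$ on it. For Schubert classes $a,b,c$, the {\it Gromov-Witten invariant}
$\langle a|b|c\rangle_d$ is the number of holomorphic maps $\bC P^1\to G/B$ of
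degree $d$ which send $0,1,\infty$ into general translates of the three
corresponding Schubert varieties. It is taken to be zero unless the expected
dimension of this set of maps is zero, and it is extended trilinearly to $H$.
The {\it quantum product} is defined by
$$a\circ b=\sum_{d\in\bZ_{\ge0}^l}q^d\,(a\circ b)_d,\qquad
\int_{G/B}(a\circ b)_d\,c=\langle a|b|c\rangle_d ,$$
where $a,b,c\in H$ and $q^d=q_1^{d_1}\cdots q_l^{d_l}$. We take two foundational
facts from Fulton and Pandharipande \cite{Fu-Pa}. First, $\circ$ is a
commutative, associative, graded deformation of the cup product. Second, for
$d\neq0$ there is the {\it divisor property}
\begin{equation}\label{divisor}
\langle\sigma_i|a|b\rangle_d=d_i\,\langle a|b\rangle_d ,
\end{equation}
in which the two-point invariant $\langle a|b\rangle_d$ does not depend on $i$.

Any commutative, associative product $\star$ on $H\otimes R$ has a {\it Dubrovin
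connection} $\nabla^{\hbar}=d+\frac1\hbar\sum\omega_i\,dt_i$. Here $\hbar\ne0$,
$q_i=e^{t_i}$, and $\omega_i$ is the matrix of $\sigma_i\star$ in the Schubert
basis. We abbreviate
$$\partial_i=\frac{\partial}{\partial t_i}=q_i\frac{\partial}{\partial q_i}.$$
Since the matrices $\omega_i$ commute, $\nabla^{\hbar}$ is flat exactly when
$\partial_i\omega_j=\partial_j\omega_i$ for all $i,j$. The purpose of this note
is to give a short proof of the following result.

\begin{theorem}\label{main} {\rm (Mare \cite[Theorem 1.2]{Ma4})}
Let $\star$ be a commutative, associative, graded product on $H\otimes R$ which
is a deformation of the cup product. Assume that
\begin{itemize}
\item[(a)] its Dubrovin connection is flat, that is,
$$\partial_i(\sigma_j\star a)=\partial_j(\sigma_i\star a)
\qquad\text{for all } a\in H \text{ and } 1\le i,j\le l;$$
\item[(b)] it satisfies the relation
$$\sum_{i,j=1}^l g_{ij}\,\sigma_i\star\sigma_j=\sum_{i=1}^l g_{ii}\,q_i .$$
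\end{itemize}
Then $\star$ coincides with $\circ$.
\end{theorem}

The proof, given in section 2, compares $\star$ with $\circ$ degree by degree.
It uses the well-known fact that $\circ$ itself satisfies the hypotheses (see
\cite{Kim}, \cite{Ma1}, \cite{Ma4}). For completeness we include the usual
verification.

\begin{lemma}\label{known}
Conditions {\rm (a)} and {\rm (b)} hold for the quantum product.
\end{lemma}

\begin{proof}
By (\ref{divisor}), the number $d_i\langle\sigma_j|a|b\rangle_d$ is symmetric in
$i$ and $j$. This is (a).

Let $e_k$ be the $k$-th unit vector of $\bZ^l$ and let ${\rm pt}$ be the class
of a point. The grading gives
$$\sigma_i\circ\sigma_j=\sigma_i\sigma_j+
\sum_{k=1}^l\langle\sigma_i|\sigma_j|{\rm pt}\rangle_{e_k}\,q_k .$$
By (\ref{divisor}) and commutativity, the coefficient of $q_k$ vanishes unless
$i=j=k$. To compute it in that case, consider the projection $G/B\to G/P_k$,
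where $P_k$ is the minimal parabolic subgroup of the $k$-th simple root. Its
fibres are projective lines of degree $e_k$, and $\sum_{i\neq k}\sigma_i$ is the
pullback of an ample class. Hence a map $\bC P^1\to G/B$ of degree $e_k$ is the
same thing as an isomorphism onto a fibre. The fibre through a given point $p$
meets two general translates of the $k$-th Schubert divisor in one point each,
and these two points differ from each other and from $p$. So exactly one map is
counted, and
$$\sigma_i\circ\sigma_j=\sigma_i\sigma_j+\delta_{ij}q_i .$$
Together with (\ref{classical}), this gives (b).
\end{proof}

{\bf Remarks.} 1. The only earlier proof of Theorem \ref{main} that we know is
the one in \cite{Ma4}. It starts from the integrals of motion of the quantum
Toda lattice \cite{Go-Wa}. These give relations in the $\mathcal D$-module of
$\star$, by a result of \cite{Ma2} which rests on the construction of formal
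flat sections. The $\mathcal D$-module is then identified with that of the Toda
lattice. Finally, the product is recovered from it by the method of Amarzaya and
Guest \cite{Am-Gu}, which shows that a certain system of differential equations
for a gauge transformation has at most one solution. None of these steps is
needed here.

2. Several ingredients of our argument are old. Splitting off a divisor class
and applying associativity and the divisor property is the method of the first
reconstruction theorem of Kontsevich and Manin \cite{Ko-Ma}. That theorem takes
the invariants $\langle\sigma_i|a|b\rangle_d$ as its input, whereas here they
are the unknowns. The positivity of $\sum g_{ij}d_id_j$ was used by Kim
\cite{Kim} to prove uniqueness of formal solutions of the Toda equation (see
also \cite[section 4]{Ma2}). The computation in Lemma \ref{harmonic} is the
classical one showing that a trace-free Codazzi tensor on a flat space is
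harmonic. The closing passage from divisors to arbitrary classes is the standard
induction of Siebert and Tian \cite{Si-Ti}. What we add is the observation
(\ref{key}) below, which makes the first difference between two products into
such a tensor.

3. In \cite{Ma4}, Theorem \ref{main} is applied to the combinatorial product
constructed in \cite{Ma3} in order to reprove the quantum Chevalley formula of
Peterson and of Fulton and Woodward \cite{Fu-Wo}. We do not use that formula, so
the proof below can serve the same purpose.

\section{Trace-free matrices and quantum cohomology}

In this section we prove Theorem \ref{main}. The induction step rests on the
following lemma.

\begin{lemma}\label{harmonic}
Let $T_{ij}$, $1\le i,j\le l$, be elements of $H\otimes R$ which vanish at $q=0$
and satisfy
$$T_{ij}=T_{ji},\qquad \sum_{i,j=1}^l g_{ij}T_{ij}=0,\qquad
\partial_kT_{ij}=\partial_iT_{kj}$$
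for all indices. Then every $T_{ij}$ is zero.
\end{lemma}

\begin{proof}
The first and third conditions give
$$\partial_k\partial_mT_{ij}=\partial_k\partial_iT_{mj}
=\partial_i\partial_kT_{jm}=\partial_i\partial_jT_{km}.$$
Multiply by $g_{km}$ and sum over $k$ and $m$. By the second condition, $T_{ij}$
is annihilated by the Laplacian $\sum g_{km}\partial_k\partial_m$. This operator
multiplies the coefficient of $q^d$ by $\sum g_{km}d_kd_m$, which is positive
for $d\ne0$. Hence $T_{ij}$ equals its value at $q=0$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{known}, both $\star$ and $\circ$ satisfy the hypotheses of the
theorem. These imply that $1$ is a unit for both. Indeed, $1\star1=1$ for degree
reasons, so for any $b$ the element $c=1\star b-b$ satisfies $1\star c=0$. As
$c$ and $1\star c$ have the same terms of lowest order in $q$, we get $c=0$.

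Put $F_n=(H^0\oplus H^2\oplus\ldots\oplus H^{2n})\otimes R$. Since $\circ$ is a
graded deformation of the cup product,
\begin{equation}\label{lower}
\sigma_j\circ a\equiv\sigma_ja \pmod{F_n}\qquad\text{for } a\in H^{2n}.
\end{equation}

\medskip

{\it Claim.} The $R$-linear maps $D_i(b)=\sigma_i\star b-\sigma_i\circ b$ are
zero.

\medskip

They vanish on $F_0$, because $1$ is a unit. Assume that all of them vanish on
$F_n$. Fix $a\in H^{2n}$ and set
$$T_{ij}=D_i(\sigma_ja).$$
Then $T_{ij}$ vanishes at $q=0$, where the two products agree. Condition (a) for
both products, applied to the class $\sigma_ja\in H$, gives
$\partial_kT_{ij}=\partial_iT_{kj}$. By (\ref{lower}) and the induction
hypothesis, we have $T_{ij}=D_i(\sigma_j\circ a)$ and
$\sigma_j\circ a=\sigma_j\star a$. Associativity now yields
\begin{equation}\label{key}
T_{ij}=(\sigma_i\star\sigma_j)\star a-(\sigma_i\circ\sigma_j)\circ a .
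\end{equation}
Therefore $T_{ij}=T_{ji}$ by commutativity, and $\sum g_{ij}T_{ij}=0$ by
condition (b) for both products. Lemma \ref{harmonic} shows that
$D_i(\sigma_ja)=0$ for all $i,j$. By (\ref{span}), every $D_i$ vanishes on
$F_{n+1}$, and the claim follows.

It remains to show that $a\star b=a\circ b$ for all $a\in F_n$ and all $b$. This
is clear for $n=0$. If it holds for $n$, then for $a\in H^{2n}$ the claim gives
$$(\sigma_j\circ a)\star b=\sigma_j\star(a\star b)
=\sigma_j\circ(a\circ b)=(\sigma_j\circ a)\circ b .$$
By (\ref{span}) and (\ref{lower}), the elements $\sigma_j\circ a$ together with
$F_n$ span $F_{n+1}$ over $R$. So the assertion holds for $n+1$, and the two
products are equal.
\end{proof}

\end{document}
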